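\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{The Read-Length Threshold for Reconstructing Strings from an Incomplete Substrings Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A binary string of length $n$ is $(L,t)$-reconstructible if, after any $t$ of its length-$L$ substrings are lost, the others still determine the part of the string that they span. For $t=b\log n$, Marcovich and Yaakobi obtained rate $1$ once $L/\log n$ exceeds $\max\{1+2b/3,b\}$. This paper determines the threshold on $L$ up to an additive constant, for every $t$. Let $L^*$ be the root of $L=\log n+t/3+t^22^{t-L}$. If $L$ is smaller than $L^*$ by an absolute constant, no string is reconstructible. If $L-L^*\to\infty$ and $L=o(n)$, the reconstructible strings have rate $1$. In particular, the optimal coefficient is $\max\{1+b/3,b\}$. For logarithmic $L$ and $t$ above this coefficient, we also find the redundancy of the set of reconstructible strings to first order. We give a polynomial-time reconstruction algorithm and an extension to arbitrarily corrupted substrings.
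\end{abstract}

\section{Introduction}

Shotgun sequencing presents a stored string as an unordered collection of short substrings, called \emph{reads}. In the basic model all reads of one length $L$ are available. Ukkonen~\cite{Ukk} observed that they determine the string if no substring of length $L-1$ is repeated. A random string of length $n$ needs $L\approx2\log n$~\cite{DFS,AMRW}, while a set of strings of rate $1$ needs only $L=a\log n$ with $a>1$~\cite{GM,EGYM}.

Now let an adversary remove $t$ reads. Gabrys and Milenkovic~\cite{GM} handled gaps in coverage by forbidding repeats of length $L-t-1$. With the encoder of Yehezkeally et al.~\cite{YBMY}, this gives rate $1$ for $L\ge\log n+t+3\log\log n+O(1)$. Marcovich and Yaakobi~\cite{MY} exploited the fact that $t$ losses can create only a few long gaps. For $t=b\log n+o(\log n)$, their Theorems~6 and~12 give rate $1$ when $L/\log n$ exceeds $\max\{1+2b/3,b\}$ by a constant. Later work treats traces with a prescribed overlap~\cite{YBMY}, noisy traces~\cite{WSG}, and errors that precede the sampling~\cite{YP}. To our knowledge, neither a better bound nor a matching converse was known for $(L,t)$-reconstructible strings. Reconstructibility is a property of a single string. A decoder that may assume membership in a code faces a different problem~\cite{KPM,CCEK}, to which our converse does not apply.

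We show that for every $t$ the threshold is the root $L^*=L^*(n,t)$ of
\begin{equation}\label{eq:star}
L=\log n+t/3+t^22^{t-L}.
\end{equation}
Put $G=2t/3-\log n+2\log t$. Up to an additive error of at most $1$,
\[
L^*=\begin{cases}\log n+t/3,&G\le1,\\ t+2\log t-\log G,&G>1.\end{cases}
\]
For $t=b\log n$ this is $(\max\{1+b/3,b\}+o(1))\log n$, which improves the coefficient of~\cite{MY} for all $0<b<3$. Away from $b=3/2$ the threshold is $\max\{\log n+t/3,\ t+\log t\}+O(1)$. This simpler formula fails at $b=3/2$, where $L^*=t+2\log t-\log\log t+O(1)$.

The converse uses the triple and interleaved repeats known from~\cite{Ukk,BBT}, together with repeats at a short distance. Counting by the local lemma, as in~\cite{EGYM,MY,YP}, loses an unbounded additive term in $L$. We avoid this loss by using random feedback shift registers~\cite{ACH}, periodic markers as in~\cite{BK}, and routing in shuffle-exchange networks~\cite{Par}.

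Section~\ref{sec:def} gives the definitions and the main theorems. Section~\ref{sec:rec} presents the constraints, the algorithm and the converse. Section~\ref{sec:card} shows that the constraints have rate $1$ above the threshold, and Section~\ref{sec:red} computes the redundancy. Erroneous reads are treated in Section~\ref{sec:err}, and Section~\ref{sec:con} lists open questions.

\section{Definitions and Preliminaries}\label{sec:def}

Let $\Sigma=\{0,1\}$ and $[n]=\{1,\dots,n\}$. Logarithms are binary. For a string $x$, write $x[i,j]=(x_i,\dots,x_j)$ and $x_{i,g}=x[i,i+g-1]$. A \emph{$g$-repeat} is a pair of positions $i\ne j$ with $x_{i,g}=x_{j,g}$, and its \emph{distance} is $|i-j|$. A string without $g$-repeats is \emph{$g$-substring unique}, and $Z_n(g)$ is the number of such strings of length $n$.

The \emph{$L$-multispectrum} $S_L(x)$ of $x\in\Sigma^n$ is the multiset of its $m=n-L+1$ reads $x_{i,L}$. A \emph{$t$-losses multispectrum} is a multiset $U\subseteq S_L(x)$ with $|U|\ge m-t$. As in~\cite{MY}, the stored string is taken to be $L$-substring unique. The \emph{maximal-reconstructible substring} $W(U)$ is the substring of $x$ from the first read of $U$ to the last. We make precise what it means for $U$ to determine it.

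\begin{definition}\label{def:rec}
An $L$-substring unique string $x\in\Sigma^n$ is \textbf{$(L,t)$-reconstructible} if, for every $t$-losses multispectrum $U$ of $x$, every $y\in\Sigma^n$ with $U\subseteq S_L(y)$ contains $W(U)$ as a substring. The set of these strings is $\mathcal R_n(L,t)$.
\end{definition}

If $y$ is also $L$-substring unique, the condition says that $x$ and $y$ give the same string $W(U)$. Throughout the paper $n\ge10L$, and
\[
s=L-1-t,\qquad \ell=L-1-\lfloor t/3\rfloor,\qquad k=L-1-\lfloor t/4\rfloor .
\]

\begin{theorem}\label{th:main}
Let $L^*$ be the root of \eqref{eq:star}.
\begin{enumerate}
\item There is an absolute constant $C$ such that $\mathcal R_n(L,t)=\emptyset$ whenever $L<L^*-C$.
\item If $L=L(n)$ and $t=t(n)$ satisfy $L=o(n)$ and $L-L^*\to\infty$, then $\frac1n\log|\mathcal R_n(L,t)|\to1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:red}
Let $L=(a+o(1))\log n$ and $t=(b+o(1))\log n$, where $b\ge0$ and $a>\max\{1+b/3,b\}$. Put $\mu=\mu_1+\mu_2+\mu_3$, where
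\[
\mu_1=nt\,2^{-s-1},\qquad \mu_2=n^22^{-k-2},\qquad \mu_3=\gamma n^34^{-\ell},
\]
and $\gamma=\frac54,\,2,\,\frac{25}8$ for $t\equiv0,1,2\pmod3$, respectively. The redundancy $n-\log|\mathcal R_n(L,t)|$ equals $(1+o(1))\mu\log e$ if $\mu\to\infty$, and tends to $0$ if $\mu\to0$.
\end{theorem}

We use three published results. The first is the local lemma~\cite[Lemma~5.1.1]{AS} with weights $(1+4\eta)\Pr(A)$, together with its conditional form~\cite[Theorem~1.1]{HSS}.

\begin{lemma}\label{lem:lll}
Consider finitely many events, each determined by a nonempty set of at most $w$ of some independent random variables. Suppose that for each variable, the probabilities of the events involving it sum to at most $\eta/w$, where $\eta\le1/8$. Then no event occurs with probability at least $\exp(-(1+O(\eta))\sum_A\Pr(A))$. Conditioning on this outcome multiplies the probability of any event determined by at most $w$ variables by at most $1+O(\eta)$.
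\end{lemma}

\begin{lemma}[Suen's inequality, in the form of~\cite{Jan}]\label{lem:suen}
Consider finitely many events determined by sets of independent random variables, and write $A\sim B$ if $A\ne B$ and their sets meet. No event occurs with probability at most $\exp(-\sum_A\Pr(A)+\Delta e^{2\xi})$, where $\Delta=\sum_{\{A,B\}:A\sim B}\Pr(A\cap B)$ and $\xi=\max_A\sum_{B\sim A}\Pr(B)$.
\end{lemma}

Call a family of strings of equal length \emph{$\kappa$-separated} if at every position their length-$\kappa$ substrings are distinct. The third result says that $3\kappa$ shuffle-exchange stages realize every permutation.

\begin{lemma}[\cite{Par}]\label{lem:route}
For every permutation $\varphi$ of $\Sigma^\kappa$ there is a $\kappa$-separated family of strings $w_u\in\Sigma^{4\kappa}$, $u\in\Sigma^\kappa$, such that $w_u$ begins with $u$ and ends with $\varphi(u)$.
\end{lemma}

We also use the following fact without further comment. Let some symbols of a string be fixed and the others be independent and uniform, and take two substrings of equal length at different positions, possibly overlapping. If one of them has $f$ random symbols, they are equal with probability at most $2^{-f}$. If all its symbols are random, their sum modulo $2$ is uniform. To see this, reveal its symbols in the direction away from the other substring.

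\section{Reconstructing an Incomplete Multispectrum}\label{sec:rec}

\subsection{Reconstruction Constraints}

\begin{definition}\label{def:con}
For $t\le L-2$, the \textbf{reconstruction constraints} on $x\in\Sigma^n$ are the following.
\begin{enumerate}
\item $x$ is $\ell$-substring unique.
\item $x$ has no $s$-repeat at distance at most $t$.
\item Each of the first $t+1$ and the last $t+1$ substrings of length $s$ occurs only once in $x$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:suff}
A string that satisfies the reconstruction constraints is $(L,t)$-reconstructible.
\end{theorem}

Let $x$ be $L$-substring unique, and let $U$ be a $t$-losses multispectrum of $x$. Suppose that a string $y$ of length at most $n$ contains all reads of $U$ but does not contain $W(U)$. A \emph{layout} is a sequence of intervals $I_h=[\alpha_h,\beta_h]\subseteq[m]$ and shifts $d_h$, $h\in[r]$, such that the intervals cover the positions of the reads of $U$, $y_{i+d_h,L}=x_{i,L}$ for $i\in I_h$, and
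\[
c_h:=(\alpha_{h+1}+d_{h+1})-(\beta_h+d_h)-1\ge0\qquad(h<r).
\]
Single reads give a layout. Fix one with $r$ minimal. Then $r\ge2$, and no interval lies in the union of the others. Hence the left and right endpoints order the intervals in the same way. If $[\alpha',\beta']$ comes right after $[\alpha,\beta]$ in this order, we call it the \emph{successor} of $[\alpha,\beta]$, and we call $\beta+1-\alpha'$ their \emph{overlap}. An overlap may be negative. The leftmost interval starts at or before $t+1$, and the rightmost ends at or after $m-t$.

\begin{claim}\label{cl:layout}
The following hold.
\begin{enumerate}
\item The numbers $c_h$ and the positive overlaps sum to at most $t$. The negative overlaps sum to at least $-t$.
\item For $h<r$, the positions $\beta_h+c_h+1$ and $\alpha_{h+1}$ form an $(L-1-c_h)$-repeat of $x$, called the $h$-th \emph{junction}.
\item If Constraint~2 holds, then $I_{h+1}$ is not the successor of $I_h$.
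\end{enumerate}
\end{claim}
\begin{IEEEproof}
Counting positions in $y$ gives $\sum|I_h|+\sum c_h\le m$, and $|\bigcup I_h|\ge m-t$. The positive overlaps sum to $\sum|I_h|-|\bigcup I_h|$, and the negative ones count uncovered positions. This proves 1).

In $y$, the reads $x_{\beta_h,L}$ and $x_{\alpha_{h+1},L}$ share $L-1-c_h$ symbols, which gives the equality of substrings in 2). If the two positions were equal, then $d_h=d_{h+1}$, and $[\alpha_h,\beta_{h+1}]$ could replace both intervals. This contradicts minimality.

If $I_{h+1}$ is the successor of $I_h$, the distance of the junction is $|c_h+(\beta_h+1-\alpha_{h+1})|$. By 1), the distance is at most $t$ and the length is at least $s$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:suff}]
By Constraint~1 every $c_h$ exceeds $t/3$, so $r\le3$. By Constraint~3 no junction enters the leftmost interval or leaves the rightmost one. So $I_1$ is leftmost and $I_r$ is rightmost. As $r\le3$, the interval $I_2$ is the successor of $I_1$, contradicting Claim~\ref{cl:layout}.
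\end{IEEEproof}

\subsection{Reconstruction Algorithm}

Let $x$ satisfy the constraints. As in~\cite{MY}, first stitch together any two reads of $U$ that overlap in at least $\ell$ symbols. By Constraint~1 each such overlap is correct, and at most three strings remain. Then try all their orders and all overlaps shorter than $L$, and output the shortest consistent result. There are $O(L^2)$ candidates, and $W(U)$ is one of them. The proof above shows that each candidate of length at most $n$ contains $W(U)$. Hence the algorithm returns $W(U)$ in polynomial time.

\subsection{Necessary Conditions}

Here $t\le L-1$, and a position is \emph{inner} if it lies in $(L,n-3L]$. Cut an $L$-substring unique string $x$ just before some inner positions, and form $y$ by permuting the segments other than the first and the last. The \emph{right slack} of a cut is the number of symbols on which the continuations, in $x$ and in $y$, of the segment before the cut agree. The \emph{left slack} is defined symmetrically, and the \emph{slack} is their sum. A read of $x$ can be missing from $y$ only if it extends past both slacks of some cut. The first and last reads are not missing. Therefore
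\begin{equation}\label{eq:slack}
y\ne x\quad\text{and}\quad\sum_{\text{cuts}}\max\{0,L-1-\text{slack}\}\le t\quad\Longrightarrow\quad x\notin\mathcal R_n(L,t).
\end{equation}

\begin{claim}\label{cl:obs}
A string $x\in\mathcal R_n(L,t)$ contains none of the following:
\begin{enumerate}
\item an $s$-repeat $i,i+p$ with $i$ inner and $1\le p\le t$;
\item equal substrings of length $\ell$ at three inner positions;
\item inner positions $i<j<i'<j'$ with $x_{i,k}=x_{i',k}$, $x_{j,k}=x_{j',k}$ and $x_{i+k}\ne x_{i'+k}$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
1) The string $y=x[1,i+p-1]\,x[i,n-p]$ contains $x[1,i+p+s-1]$ and $x[i,n-p]$. Remove from $S_L(x)$ the last $p$ reads, and the $t-p$ reads that cover $[i-1,i+p+s]$. The remaining multiset $U$ lies in $S_L(y)$, and $W(U)=x[1,n-p]$. Suppose that $W(U)$ occurs in $y$ at position $d+1$, where $0\le d\le p$. Then $x_{1,L}=x_{d+1,L}$, so $d=0$. But then $x_{m-p,L}=y_{m-p,L}=x_{m-2p,L}$, which is impossible.

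2) By 1), the positions $i_1<i_2<i_3$ are more than $t$ apart. Cut there and exchange the two middle segments. Going through $y$ from right to left, we see that each right slack is at least $\ell$. If $y=x$, then $i_1,i_2$ form a repeat of length $i_3-i_2+\ell\ge L$, which is impossible. So \eqref{eq:slack} applies.

3) Cut at the four positions and exchange $x[i,j-1]$ with $x[i',j'-1]$. Each right slack is at least $k$, and $y_{i+k}=x_{i'+k}\ne x_{i+k}$. Again \eqref{eq:slack} applies.
\end{IEEEproof}

\begin{remark}
The constraints of~\cite{MY} do not exclude the repeat in Claim~\ref{cl:obs}.1. So under Definition~\ref{def:rec}, their Theorem~6 needs Constraint~2 as a further hypothesis. Definition~\ref{def:con} implies their constraints. Hence Section~\ref{sec:card} also extends their Theorem~12, as stated, to the range of Theorem~\ref{th:main}.2.
\end{remark}

\begin{lemma}\label{lem:birthday}
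Uniformly in $r,s\ge0$, we have $Z_{s+r}(s)=O\big(2^{s+r}\exp(-r^22^{-s}/1024)\big)$.
\end{lemma}
\begin{IEEEproof}
We may assume that $\alpha=r^22^{-s}/16\ge1$ and $r<2^s$. Let $w\in\Sigma^{s+r}$ be uniform. For $h\le s$, let $Y_h$ count the $i\in[r+1]$ such that $w_{i,h}=w_{j,h}$ for some $j<i$. Put $y_g=\alpha(2^{g+1}-2^{2g/3})$.

For $h=\lfloor\log r\rfloor-1$ we have $Y_h\ge r+1-2^h\ge r/2\ge y_{s-h}$. If $w$ is $s$-substring unique, then $Y_s=0<y_0$. So for some $g\ge1$,
\[
Y_{s-g}\ge y_g\qquad\text{and}\qquad Y_{s-g+1}<y_{g-1}\le y_g/2-\alpha2^{2g/3}/8 .
\]
Reveal $w$ from left to right. Whenever a position is found to count in $Y_{s-g}$, the next symbol continues its earliest match with probability $1/2$. Apply Hoeffding's inequality to the first $\lceil y_g\rceil\le\alpha2^{g+1}$ such trials. The displayed event has probability at most $\exp(-\alpha2^{g/3}/64)$. The sum over $g$ is $O(e^{-\alpha/64})$.
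\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}.1]
Let $x\in\mathcal R_n(L,t)$. Then $L\ge2$. The set $\mathcal R_n(L,t)$ shrinks as $t$ grows, and Claim~\ref{cl:obs}.1 with $s=0$ shows that it is empty for $t=L-1$. So $t\le L-2$.

At least $n/2$ substrings of length $\ell$ start in $(L,n-4L]$. By Claim~\ref{cl:obs}, each of them is $s$-substring unique, and no three are equal. Hence $n\le4Z_\ell(s)$. Lemma~\ref{lem:birthday} with $r=\lceil2t/3\rceil$ gives
\[
L\ge\log n+t/3+c\,t^22^{t-L}-C'
\]
for absolute constants $c,C'>0$. Choose $C\ge C'$ with $2^{-C}\le c$. Then $L+C\ge\log n+t/3+t^22^{t-(L+C)}$, which means $L+C\ge L^*$.
\end{IEEEproof}

\section{Cardinality Analysis}\label{sec:card}

We prove Theorem~\ref{th:main}.2 by showing that $2^{n-o(n)}$ strings satisfy Definition~\ref{def:con}. Let $n$ be large, and put
\[
\sigma=\min\{s,\lceil3\log L\rceil\},\qquad\theta=L^22^{-\sigma},\qquad\lambda=\ell-\log n .
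\]
With $\omega=L-L^*$, equation \eqref{eq:star} gives $\lambda\ge\omega-1+2^\omega t^22^{t-L}$. Also, either $\theta\le1$, or else $\sigma=s$, $t\ge L/2$ and $\theta\le8t^22^{t-L}$. Since $\lambda\le L$, we obtain
\begin{equation}\label{eq:room}
1+\theta=o(\lambda),\qquad\theta=o(L).
\end{equation}
In particular $\sigma-\log L\to\infty$ and $t\le L-2$.

\begin{claim}\label{cl:glue}
Let $x=A\,z_1v_1z_2\cdots v_{Q-1}z_Q\,B$ with $Q\ge2$, where the strings $A,B,z_i$ have length at least $L$ and the $v_i$ may be empty. Suppose that every $Az_iv_iz_{i+1}B$ is $\sigma$-substring unique. Then $x$ satisfies Constraints~2 and~3, and each length-$\sigma$ substring of $A$ or $B$ occurs only once in $x$.
\end{claim}
\begin{IEEEproof}
Every stretch of $L$ symbols of $x$ lies in one of the strings $Az_iv_iz_{i+1}B$, and all these strings contain $A$ and $B$. Now use $\sigma\le s$ and $s+t<L$.
\end{IEEEproof}

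By passing to subsequences, it suffices to treat $\lambda\ge10\log L$ and $\lambda<10\log L$ separately.

\subsection{The Case $\lambda\ge10\log L$}

Call a quadruple of strings $(A,z,z',B)$ \emph{good} if both $Azz'B$ and $Az'zB$ are $\sigma$-substring unique.

\begin{lemma}\label{lem:quad}
For some lengths $|A|,|z|,|z'|\in[L,2L]$ and $|B|\in[3L,6L]$, at least a fraction $2^{-O(1+\theta)}$ of the quadruples are good.
\end{lemma}
\begin{IEEEproof}
Put $\delta=L2^{-\sigma}=\theta/L$, which tends to $0$. If $\delta\le\sigma^{-3}$, take the lengths $L,L,L,3L$ and apply Lemma~\ref{lem:lll} to the $O(L^2)$ possible repeats, with $\eta=O(\sigma^2\delta)$.

Now let $\delta>\sigma^{-3}$. Put $K=\lceil5\log\sigma\rceil$, $R=\sigma^24^K$ and $M=\sigma R^2$. Since $L>2^\sigma/\sigma^3$, we have $M=o(L)$.

\emph{A random register.} Let $E$ be the set of strings in $\Sigma^\sigma$ that contain no $0^K$ when read cyclically. Then $|E|\ge(1-\sigma^{-4})2^\sigma$. The set $E$ is closed under rotation and under changing a zero to a one. Call $v\in\Sigma^{\sigma-1}$ \emph{free} if $v0\in E$. Choose $f:\Sigma^{\sigma-1}\to\Sigma$ uniformly. For $av\in E$ with $a\in\Sigma$, put $\pi(av)=v(a\oplus f(v))$ if $v$ is free, and $\pi(av)=va$ otherwise. This is a permutation of $E$. At a word that is not free, the step drops a one and appends a one.

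A \emph{piece} is the string of length $M$ spelled by iterating $\pi$ from a start in $E$. It is \emph{usable} if it is $(\sigma-1)$-substring unique and contains $0^{K-1}$ within its first $R$ symbols and within its last $R$ symbols.

We show that a piece with a uniform start is usable with probability $1-o(1)$. Until a word of length $\sigma-1$ repeats, it evolves as the stationary Markov chain that tosses a fresh coin at each free word. So it suffices to consider this chain.

Among any three consecutive steps one is free. Indeed, if the first and third are not, then the word $v$ of the second begins and ends with a one, and so $v0\in E$. By stationarity, two given substrings of length $\sigma-1$ are therefore equal with probability at most $2^{-\lfloor(\sigma-1)/3\rfloor}=o(M^{-2})$.

Next, from any state, the chain appends ones at steps $1,\dots,K$ and at step $\sigma$ with probability at least $2^{-K-1}$. It may then append $K-1$ zeros, because each of the resulting states begins with a one. So $0^{K-1}$ appears within $2\sigma$ steps with probability at least $4^{-K}$. This gives the two required occurrences with probability $1-o(1)$.

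\emph{Choosing pieces.} For at least half of the functions $f$, at least half of the starts are usable. Fix such an $f$. Let $Q=\lceil L/(M-2R)\rceil$, and draw $6Q$ usable pieces independently and uniformly. As $\pi$ is a permutation, a given length-$\sigma$ substring of a piece takes any given value with probability at most $3\cdot2^{-\sigma}$.

Trim each piece so that it begins with its first $0^{K-1}$ and ends with its last. A trimmed piece has a given prefix, or a given suffix, of length $j\le\sigma$ with probability at most $3R2^{-j}$. Concatenate $Q,Q,Q,3Q$ trimmed pieces to form $A,z,z',B$, respectively.

A length-$\sigma$ substring contains $0^K$ exactly when it crosses a boundary between pieces, and then it determines where that boundary lies in it. So the quadruple is good unless one of the following events occurs.
\begin{itemize}
\item Two given pieces share a substring of length $\sigma$. Then the start of one lies on the other, which has probability at most $6M2^{-\sigma}$.
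\item In one of the two orders, two given boundaries are crossed by equal substrings. The piece before the earlier boundary and the piece after the later one must then have a prescribed suffix and a prescribed prefix, of total length $\sigma$. This has probability at most $9\sigma R^22^{-\sigma}=9M2^{-\sigma}$.
\end{itemize}
Each event involves at most four pieces, and each piece is in $O(Q)$ events. So Lemma~\ref{lem:lll} applies with $\eta=O(\delta)$.

Call a step of an untrimmed piece \emph{wasted} if its word is not free, or if another piece takes a step at the same word. The expected number of wasted steps is $O(L\sigma^{-4}+L^22^{-\sigma})=O(\theta)$. By Lemma~\ref{lem:lll}, this remains true when we condition on no event occurring. So some choice of pieces gives a good quadruple and wastes $O(\theta)$ steps.

\emph{Counting.} Such a tuple of untrimmed pieces prescribes at least $6Q(M-\sigma)-O(\theta)$ values of $f$. Half of all $f$ yield such a tuple, so there are at least $2^{6Q(M-\sigma)-O(\theta)}$ tuples. The quadruple determines the trimmed pieces, and each trimmed piece comes from at most $2^{2R}$ untrimmed ones. Since $QR=O(L\sigma^{-3})=O(\theta)$, there are at least $2^{6QM-O(\theta)}$ good quadruples, each of total length at most $6QM$. They have $O(L^4)=2^{O(\theta)}$ possible length vectors, and we take the most frequent one.
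\end{IEEEproof}

By averaging, fix $A$ and $B$ so that the good pairs $(z,z')$ form a bipartite graph of density at least $2^{2-\Gamma}$, where $\Gamma=O(1+\theta)$. Repeatedly delete any vertex adjacent to less than a fraction $2^{-\Gamma}$ of the original opposite side. A nonempty graph remains. Let $z_1,z_2,\dots$ be the steps of a simple random walk on it from a fixed vertex. Given the past, $z_j$ takes each value with probability at most $2^{\Gamma-|z_j|}$.

Let $Q$ be least such that $x=Az_1\cdots z_QB$ has length at least $n$, and shorten $B$ to make the length $n$. Claim~\ref{cl:glue} applies to $x$. Moreover, $x$ is $\ell$-substring unique if $z_1\cdots z_Q$ is $(\ell-2\sigma)$-substring unique. Indeed, neither copy in an $\ell$-repeat can contain $\sigma$ symbols of $A$ or of $B$.

We finish with an inductive count in the style of~\cite{Ros}. Let $p_j$ be the probability that $z_1\cdots z_j$ is $(\ell-2\sigma)$-substring unique, with $p_{-1}=p_0=1$. If the first repeat appears at step $j$, its later copy lies in $z_{j-1}z_j$. Conditioning on $z_1,\dots,z_{j-2}$ and using \eqref{eq:room}, we get
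\[
p_{j-1}-p_j\le p_{j-2}\cdot2Ln\,2^{2\Gamma-\ell+2\sigma}\le8L^72^{2\Gamma-\lambda}p_{j-2}\le p_{j-2}/4 .
\]
By induction $p_j\ge p_{j-1}/2$, and so $p_Q\ge2^{-Q}$. Each walk has probability at most $2^{\Gamma Q-n+O(L)}$. Since $Q\le n/L$ and $\Gamma=o(L)$, we obtain $2^{n-o(n)}$ strings that satisfy the constraints.

\subsection{The Case $\lambda<10\log L$}

Here $L=O(\log n)$ and $L\le2\ell$. By \eqref{eq:room}, $\sigma\ge(2-o(1))\log L$. Choose an integer $H\to\infty$ with $H^2(1+\theta)=o(\lambda)$. Put
\[
q=\exp(-C_0H^2(1+\theta)),\qquad D=\lceil32/q\rceil,\qquad h=\lceil\log(2H+10D)\rceil,\qquad K=\lceil\log L\rceil,
\]
where $C_0$ is an absolute constant fixed in Claim~\ref{cl:edge}. Then $1/q$, $D$ and $2^h$ are all $2^{o(\lambda)}$.

A \emph{color} is a string $c\in\Sigma^h$, and its \emph{separator} is $S_c=1c1\,0^K\,1c1$. All separators have the same length $|S|=(1+o(1))\log L$. A \emph{block} is a string of length $\kappa=\ell-|S|$. In a string
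\begin{equation}\label{eq:format}
u_0S_{c_1}u_1\cdots S_{c_J}u_J
\end{equation}
with blocks $u_j$, we call $u_{j-1}u_j$ a \emph{transition} of color $c_j$.

\begin{claim}\label{cl:format}
If no block contains $0^K$, and the transitions of each color are $\kappa$-separated, then \eqref{eq:format} is $\ell$-substring unique.
\end{claim}
\begin{IEEEproof}
A substring of length $\ell$ either contains the central run $0^K$ of a separator, or starts inside such a run. In both cases it reveals its position modulo $\ell$. If it contains a whole separator, it reveals a color and a length-$\kappa$ substring of the corresponding transition. Otherwise it contains a whole block and at least half of an adjacent separator, and so it reveals the same information. This identifies the transition, and hence the position.
\end{IEEEproof}

We build $x$ from \emph{pieces} and \emph{connectors}. A piece has $H$ blocks with separators between them. A connector has four blocks and five separators, and it begins and ends with a separator. The ends of $x$ are $A=A_0S_c$ and $B=S_{c'}B_0$, where $|A_0|=L$ and the colors $c,c'$ are used nowhere else. Choose $Q$ and $|B_0|\in[L,L+(H+4)\ell)$ so that $A$, $B$, $Q$ pieces and $Q-1$ connectors have total length $n$. Put $V=100D^2Q$. As $Q\le n/\ell$ and $2^{|S|}=O(L4^h)$,
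\begin{equation}\label{eq:sparse}
HV2^{-\kappa}\le2^{-\lambda+o(\lambda)}=o(q).
\end{equation}

The next claim is a depth-first search argument of the kind used in~\cite{Kri}.

\begin{claim}\label{cl:graph}
There is a bipartite multigraph with $V$ vertices on each side, formed by $D$ perfect matchings, in which any $16V$ edges contain a path on $Q$ vertices.
\end{claim}
\begin{IEEEproof}
Take independent uniform matchings. The probability that some set of $j\le2Q$ vertices spans at least $2j$ edges is at most
\[
\sum_{j=1}^{2Q}\binom{2V}{j}\binom{Dj}{2j}\Big(\frac jV\Big)^{2j}\le\sum_{j=1}^{2Q}\Big(\frac{e^3D^2j}{2V}\Big)^j<1 .
\]
Fix a graph with no such set. Any $16V$ edges contain a subgraph of minimum degree at least $8$, and this subgraph must have more than $2Q$ vertices. Run depth-first search on it until exactly $Q$ vertices are finished. All their neighbors are finished or on the stack. So the finished vertices and the stack span at least $4Q$ edges. Hence the stack, which is a path, has at least $Q$ vertices.
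\end{IEEEproof}

Fix this graph. We give a random piece to every vertex and two random connectors to every edge.

\emph{Pieces.} On each side independently, give the $V$ vertices uniformly random distinct strings in $\Sigma^\kappa$, and extend these strings together for $(H-1)\kappa$ steps. At each step draw a fresh uniform function $f:\Sigma^{\kappa-1}\to\Sigma$, and extend a string whose last $\kappa$ symbols are $av$ by the symbol $a\oplus f(v)$. Each step permutes $\Sigma^\kappa$. So the family is $\kappa$-separated, each member is uniform on $\Sigma^{H\kappa}$, and at each step the current suffixes form a uniform tuple of distinct strings.

A step of a string is \emph{shared} if another string on its side has the same $v$ at that step. By Markov's inequality, a given string has more than $\kappa$ shared steps with probability at most $HV2^{-\kappa}$. Split the strings into blocks and insert separators, with one color for each side and each of the $H-1$ places.

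\emph{Connectors.} Consider one matching and one of its two directions. Extend the map from the last block of a piece to the first block of its partner to a permutation $\varphi$ of $\Sigma^\kappa$. Take the strings $w_u$ of Lemma~\ref{lem:route} and a fresh uniform mask $\rho\in\Sigma^{4\kappa}$. The connector that leaves the block $u$ has the four blocks $w_u\oplus\rho$, and we use five new colors for its separators. The family $u\,(w_u\oplus\rho)\,\varphi(u)$ is $\kappa$-separated, because each length-$\kappa$ substring at a known position determines $u$.

Finally, let $A_0$ and $B_0$ be uniform and independent of everything else. Consider an edge with pieces $z,z'$ and connectors $v,v'$. Call it \emph{good} if
\begin{enumerate}
\item $Azvz'B$ and $Az'v'zB$ are $\sigma$-substring unique;
\item neither $A_0$, nor $B_0$, nor any block of $z,z',v,v'$ contains $0^K$;
\item each of $z,z'$ has at most $\kappa$ shared steps.
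\end{enumerate}

\begin{claim}\label{cl:edge}
If $C_0$ is large enough, each edge is good with probability at least $q$.
\end{claim}
\begin{IEEEproof}
Outside the separators, the symbols of $A,B,z,z',v,v'$ are independent and uniform. Apply Lemma~\ref{lem:lll} to the violations of 1) and 2). There are $O(H^2L^2)$ possible repeats in which one copy avoids the separators, each of probability $2^{-\sigma}$. There are $O(H^2\sigma^2)$ other possible repeats, each of probability at most $2^{|S|-\sigma}\le L^{-1+o(1)}$. There are $O(HL)$ possible runs $0^K$, each of probability at most $1/L$. Since $H\le\log L$, we may take $\eta=L^{-1+o(1)}$.

The probabilities sum to $O(H^2(1+\theta))$, with an implied constant that does not depend on $C_0$ once $n$ is large. So 1) and 2) hold with probability at least $2q$. By \eqref{eq:sparse}, 3) fails with probability $o(q)$.
\end{IEEEproof}

It follows that with probability at least $q/2$ there are at least $qDV/2\ge16V$ good edges. These contain a path on $Q$ vertices. Let $x$ consist of $A$, the pieces and connectors along the path, and $B$. Claim~\ref{cl:glue} gives Constraints~2 and~3. Regard the last $\kappa$ symbols of $A_0$ and the first $\kappa$ symbols of $B_0$ as blocks. By Claim~\ref{cl:format}, the part of $x$ from the first block to the last is $\ell$-substring unique. Any other substring of length $\ell$ contains $\sigma$ symbols of $A$ or $B$, and so occurs once. Thus Constraint~1 holds as well.

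Let $X$ be the set of strings that can arise in this way, and fix $x\in X$. Its $Q$ pieces can be assigned to vertices in at most $V^Q\le2^{Q\kappa}$ ways, since the colors determine their sides. By 3), each assignment prescribes at least $Q(H-2)\kappa$ distinct values of the functions $f$. So $x$ arises with probability at most $2^{-Q(H-3)\kappa}$, and
\[
|X|\ge\tfrac q2\,2^{Q(H-3)\kappa}=2^{n-o(n)} .
\]
This completes the proof of Theorem~\ref{th:main}.

\section{Redundancy Analysis}\label{sec:red}

This section proves Theorem~\ref{th:red}. Let $x\in\Sigma^n$ be uniform. Under the hypotheses, both $2^{-s}$ and $n2^{-\ell}$ are $n^{-\Omega(1)}$. As in~\cite{AMRW}, we count each cluster of repeats once. A repeat is \emph{terminal} if it cannot be extended to the right.

Three positions carry a \emph{triple repeat of type $(\nu,u,v)$} if they start equal substrings of length $\nu$, called the \emph{core}, and the following holds. The core cannot be extended in all three copies on either side, and the two copies that still agree on the left (right) do so for exactly $u\ge1$ (respectively $v\ge1$) more symbols. For disjoint copies this has probability $\frac9{16}4^{-\nu}2^{-u-v}$. The maximal repeats through the three pairs of copies have total length $3\nu+u+v$. Call the type \emph{heavy} if this is at least $3(L-1)-t$.

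Write $3(L-1)-t=3\nu_0+j_0$ with $j_0\in\{0,1,2\}$. Since $\sum_{u+v\ge j}2^{-u-v}=j2^{1-j}$ for $j\ge2$, the heavy types have total probability
\begin{equation}\label{eq:triple}
(1+o(1))\tfrac9{16}4^{-\nu_0}\Big(\tfrac43+(6+j_0)2^{1-j_0}\Big)=(6\gamma+o(1))4^{-\ell}.
\end{equation}

Put $k'=L-1-\lfloor3t/4\rfloor$. We consider five kinds of events, indexed by positions and, for (E3), by type.
\begin{itemize}
\item[(E1)] A terminal $s$-repeat at distance at most $t$.
\item[(E2)] A terminal $k$-repeat.
\item[(E3)] A heavy triple repeat with $\nu+u,\nu+v<L$, whose positions are more than $5L$ from each other and from the ends.
\item[(E4)] A $k'$-repeat $i<j$ with $j-i\le10L$, $i\le10L$ or $j\ge n-10L$.
\item[(E5)] An $s$-repeat $i,j$ with $i\le L$ and $j\ge n-2L$.
\end{itemize}

\begin{claim}\label{cl:events}
If none of these events occurs, then $x$ is $(L,t)$-reconstructible.
\end{claim}
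\begin{IEEEproof}
The string is $k$-substring unique and satisfies Constraint~2. Suppose that it is not reconstructible, and take a minimal layout. Each $c_h$ exceeds $t/4$, so $r\le4$. If $r=2$, then $I_2$ is leftmost by Claim~\ref{cl:layout}, and the junction gives (E5). So $r\ge3$, and every junction has length at least $k'$. As (E4) does not occur, $I_1$ is leftmost and $I_r$ is rightmost. By Claim~\ref{cl:layout}, $r=4$ and the order is $I_1,I_3,I_2,I_4$.

Follow the substrings of length $L-1$ at the positions
\[
\beta_1+1\to\alpha_2\to\beta_3+1\to\alpha_4\to\beta_2+1\to\alpha_3\to\beta_1+1 .
\]
Each move slides the window by some $c_h$ or by an overlap, and preserves the symbols that stay in it. By Claim~\ref{cl:layout}.1, the partial sums of the moves lie in an interval of length $t$. So $s$ consecutive symbols stay in the window throughout. They return to their original position, since otherwise they would form an $s$-repeat at distance at most $t$.

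These symbols therefore occur at three positions, and each pair of these occurrences extends to one of the three junctions. The junctions have total length at least $3(L-1)-t$. Extend the three occurrences to a core. Since (E2) and (E4) do not occur, we obtain (E3), a contradiction.
\end{IEEEproof}

\begin{lemma}\label{lem:lower}
$\Pr(x\in\mathcal R_n(L,t))\ge\exp(-(1+o(1))\mu-o(1))$.
\end{lemma}
\begin{IEEEproof}
The events (E1), (E2), (E3) have total probabilities at most $(1+o(1))\mu_i$ for $i=1,2,3$, respectively. The events (E4) contribute $O(nL2^{-k'})$. This is $o(\mu)$, since $\mu_1+\mu_2=\Omega(n^{4/3}2^{-k'})$ by the weighted AM--GM inequality.

Condition on the first and last $12L$ symbols. This does not change the probability of an event in which at most one copy involves these symbols. The other events, which include (E5), have total probability $O(L^22^{-s}+L^2n4^{-\ell})=n^{-\Omega(1)}$. By Markov's inequality, their total conditional probability is $n^{-\Omega(1)}$ for a fraction $1-o(1)$ of the conditionings. For each of these, Lemma~\ref{lem:lll} applies to the remaining symbols with $w=O(L)$ and $\eta=n^{-\Omega(1)}$. Claim~\ref{cl:events} completes the proof.
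\end{IEEEproof}

\begin{lemma}\label{lem:upper}
If $\mu\to\infty$, then $\Pr(x\in\mathcal R_n(L,t))\le\exp(-(1-o(1))\mu)$.
\end{lemma}
\begin{IEEEproof}
Fix a large constant $g$. Divide $[n]$ into $g$ nearly equal \emph{sectors}, and also into \emph{cells} of length $L^2$, leaving at least $L^2$ positions unused at each end. For a graph $F$ on the sectors with at most $2g$ edges, let $\mathcal A_F$ consist of the following events:
\begin{itemize}
\item events (E1) that lie within one cell and have distance at least $\sqrt L$;
\item events (E2) that start in two distinct sectors not adjacent in $F$;
\item events (E3) with $|\nu-\ell|\le g$ and $u,v\le g$.
\end{itemize}
In the last two kinds, we require each copy, with all the symbols that the event involves there, to lie in its own cell. If $b=0$, then $\mu_1+\mu_3=o(\mu_2)$ and we keep only (E2). By \eqref{eq:triple}, the probabilities in $\mathcal A_F$ sum to at least $(1-\varepsilon_g-o(1))\mu$, where $\varepsilon_g\to0$ as $g\to\infty$.

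Let $x$ be reconstructible. By Claim~\ref{cl:obs}.1, none of these events (E1) occurs. For one of these events (E3), cut at the three positions and exchange the middle segments. The slacks sum to $3\nu+u+v$, each is at most $\nu+u+v<L$, and $y\ne x$. So \eqref{eq:slack} excludes it. By Claim~\ref{cl:obs}.3, the pairs of sectors joined by events (E2) within cells form a graph with no crossing edges, which has at most $2g$ edges. Hence $x$ avoids all of $\mathcal A_F$ for one of at most $2^{g^2}$ graphs $F$.

Apply Lemma~\ref{lem:suen} to $\mathcal A_F$, with the cells as variables. We have $\xi=O(L^2\mu/n)=o(1)$. It remains to show that $\Delta=o(\mu)$. There are four cases for a pair $A\sim B$.

1) They share exactly one cell, and one of them is of kind (E2) or (E3). That event is independent of the content of any single one of its cells. So $A$ and $B$ are independent, and these pairs contribute at most $\xi\mu(1+o(1))$.

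2) They share two cells, and $B$ has a third cell that $A$ does not use. Then $\Pr(B\mid A)\le2^{g-\ell}$, and there are $O(nL^4)$ such $B$ for each $A$.

3) They use the same two or three cells. Align these cells in columns according to $A$. Complementing a column preserves $A$. If $B$ aligns some two cells differently, it imposes at least $\ell-g$ independent equations between distinct columns. If $B$ has the same alignment and both events occur, their matched intervals (cores, for (E3)) are disjoint by maximality. Then $B$ requires agreement in at least $\ell-2g-1$ columns that $A$ does not involve. In both cases $\Pr(B\mid A)\le2^{2g+1-\ell}$, and there are $O(L^6)$ such $B$.

4) Both are of kind (E1) and lie in one cell, with distances $p\le p'$ for $A$ and $B$. The event $A$ links positions into classes, each within one residue class modulo $p$, and complementing a class preserves $A$. Suppose first that $p\nmid p'$. Take $\lfloor\sqrt L\rfloor$ consecutive equations of $B$. Each joins two different classes, and each class appears in at most two of them, so at least half of them are independent. Now suppose that $p\mid p'$. If $p'>p$, the span of $B$ is longer than that of $A$ by at least $p$. If $p'=p$ and both events occur, they start more than $s$ apart, since both are terminal. Either way, $B$ has $\Omega(\sqrt L)$ equations that each involve a new symbol outside the span of $A$. So in all cases $\Pr(B\mid A)\le2^{-\Omega(\sqrt L)}$, and there are $O(L^3)$ such $B$.

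Thus $\Delta=o(\mu)$, and the probability in question is at most $2^{g^2}\exp(-(1-\varepsilon_g-o(1))\mu)$. Now let $g\to\infty$.
\end{IEEEproof}

Lemmas~\ref{lem:lower} and~\ref{lem:upper} prove Theorem~\ref{th:red}. Since $\mu_3=O(\mu_2\cdot n2^{-s})$, they also give the threshold for random strings, which for $t=0$ is the one in~\cite{DFS,AMRW}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{th:red}, the probability that a uniform string is $(L,t)$-reconstructible tends to $1$ if
\[
L-\max\{2\log n+t/4,\ \log n+t+\log(t+1)\}\to\infty,
\]
and tends to $0$ if this difference tends to $-\infty$.
\end{corollary}

\section{Reconstructing an Erroneous Multispectrum}\label{sec:err}

The combination of losses with edit errors was raised as an open problem in~\cite{MY}. When the number of erroneous reads is bounded, Theorem~\ref{th:main} covers it with no limit on the number of errors in a read.

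\begin{corollary}
Let $x\in\mathcal R_n(L,t)$ with $t=t_1+2t_2$. Suppose that at most $t_1$ reads of $x$ are lost and at most $t_2$ others are replaced by arbitrary strings. Then every $y\in\Sigma^n$ that can produce the same output contains $x[t+1,n-t]$.
\end{corollary}
\begin{IEEEproof}
The output has at least $m-t_1$ elements. All but $t_2$ of them form a submultiset of $S_L(x)$, and the same holds for $y$. So $x$ and $y$ have a common $t$-losses multispectrum $U$, and $W(U)$ contains $x[t+1,n-t]$.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

For every number of losses, we located to within an additive constant the read length at which the set of $(L,t)$-reconstructible strings passes from being empty to having rate $1$. For logarithmic parameters above the optimal coefficient, we also found its redundancy to first order. We have not determined the rate when $L=L^*+O(1)$. Our reconstruction algorithm is efficient, but the counting in Section~\ref{sec:card} does not give an efficient encoder, and finding one that works down to the threshold remains open.

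\end{document}
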